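\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{repA}{Theorem \ref{th:far}}
\newtheorem*{repB}{Theorem \ref{th:route}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}

\newcommand{\drawframe}{%
 \foreach \xa/\ya/\xb/\yb in {1/0/4/18,0/0/1/2,0/4/1/10,-1/5/0/9,0/12/1/14,0/16/1/18,4/0/5/2,4/4/5/6,4/8/5/14,5/9/6/13,4/16/5/18}{
  \fill[black!7] (\xa,\ya)--(\xb,\ya)--(\xb,\yb)--(\xa,\yb)--cycle;
  \foreach \xx in {\xa,...,\xb}{\draw[black!25] (\xx,\ya)--(\xx,\yb);}
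  \foreach \yy in {\ya,...,\yb}{\draw[black!25] (\xa,\yy)--(\xb,\yy);}}
 \foreach \yy in {0,2,...,18}{\draw[very thick] (0,\yy)--(1,\yy) (2,\yy)--(3,\yy) (4,\yy)--(5,\yy);}
 \draw[very thick] (0,0)--(0,2) (0,12)--(0,14) (0,16)--(0,18) (5,0)--(5,2) (5,4)--(5,6) (5,16)--(5,18)
  (0,4)--(0,5)--(-1,5)--(-1,6) (-1,8)--(-1,9)--(0,9)--(0,10)
  (5,8)--(5,9)--(6,9)--(6,10) (6,12)--(6,13)--(5,13)--(5,14);
 \draw[very thick,red] (0,6)--(0,8) (-1,6)--(-1,8) (5,10)--(5,12) (6,10)--(6,12);}
\newcommand{\drawlow}[1]{%
 \foreach \yy in {0,2,3,5,7,9,11,13,15,17}{\draw[very thick,red] (#1,\yy)--(#1,\yy+1) (#1+1,\yy)--(#1+1,\yy+1);}
 \foreach \yy in {1,5,7,9,11,13,15,17}{\draw[very thick,red] (#1,\yy)--(#1+1,\yy);}}
\newcommand{\drawhigh}[1]{%
 \foreach \yy in {0,2,4,6,8,10,12,14,15,17}{\draw[very thick,red] (#1,\yy)--(#1,\yy+1) (#1+1,\yy)--(#1+1,\yy+1);}
 \foreach \yy in {1,3,5,7,9,11,13,17}{\draw[very thick,red] (#1,\yy)--(#1+1,\yy);}}

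\begin{document}
\title{\textsf{Reconfiguring Hamiltonian cycles in a solid grid graph.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study local moves on the Hamiltonian cycles of a grid graph without holes. We construct simply connected polyominoes with exactly two Hamiltonian cycles, which differ in a constant fraction of their edges. Thus no moves of bounded size suffice, and a conjecture of Kazazi is false. We then prove that the simplest move does suffice in every solid grid graph, if the cycle is allowed to break into at most four cycles along the way. Our route takes at most $3N^{3/2}$ steps in a graph with $N$ cells, and it can be computed in polynomial time.
\end{abstract}

\section{\textsf{Introduction}}

A \emph{grid graph} is a finite induced subgraph of the square lattice. It is \emph{solid} if it is connected and all of its bounded faces are unit squares, which we call \emph{cells}. A \emph{$2$-factor} is a set of edges that meets every vertex exactly twice. It is a union of disjoint cycles, and it is a \emph{Hamiltonian cycle} when there is only one. We consider two kinds of moves:

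\smallskip
\noindent $\bullet$ \emph{Switch:} If a $2$-factor contains exactly two sides of a cell, and they are opposite, replace them with the other two sides.

\noindent $\bullet$ \emph{$k$-fold switch:} Go from a Hamiltonian cycle to another one by a sequence of at most $k$ switches.
\smallskip

A switch breaks a Hamiltonian cycle in two, and a second switch, possibly far away, may put it back together. This raises a basic question.

\begin{problem}\label{prob:main}
Using switches, how can we transform one Hamiltonian cycle of a solid grid graph into another while staying close to the set of Hamiltonian cycles?
\end{problem}

Nishat and Whitesides answered this for cycles of bend complexity one in rectangular and L-shaped grids \cite{NW1,NW2}. Kazazi \cite{K} proved that double switches connect all the Hamiltonian cycles of a rectangle. He conjectured an extension to polyominoes, including the statement that quadruple switches suffice in every polyomino \cite[Conjecture 6.14]{K}. Solid grid graphs are the natural place to hope for such a result: Umans and Lenhart \cite{UL} used switches to find a Hamiltonian cycle in them in polynomial time, whereas Hamiltonicity is NP-complete for general grid graphs \cite{IPS}. Our first result is that the conjecture fails even there, and that it cannot be repaired by raising four to any other constant.

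\begin{theorem}\label{th:far}
For every $n\ge 2$ there is a solid grid graph $G_n$ with $28n+6$ vertices, which is the graph of a simply connected polyomino and has exactly two Hamiltonian cycles. Each of them has $8n-6$ edges that the other lacks. Every sequence of switches between them has length at least $8n-8$, and visits a $2$-factor with at least three cycles.
\end{theorem}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x={(0cm,0.36cm)},y={(0.36cm,0cm)},line cap=round]
\drawframe\drawlow{1}\drawhigh{3}
\end{tikzpicture}
\qquad
\begin{tikzpicture}[x={(0cm,0.36cm)},y={(0.36cm,0cm)},line cap=round]
\drawframe\drawhigh{1}\drawlow{3}
\end{tikzpicture}
\caption{The two Hamiltonian cycles of $G_4$, drawn with the $y$-axis pointing to the right. The black edges belong to every $2$-factor.}
\label{fig:G4}
\end{figure}

So a route between Hamiltonian cycles may have to spend a long time away from them. Our second result is that it never needs many cycles. Let $\Sw(G)$ be the graph whose vertices are the $2$-factors of $G$ and whose edges are the switches.

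\begin{theorem}\label{th:route}
Let $G$ be a solid grid graph with $N$ cells. Any two $2$-factors of $G$ with at most $k$ cycles are joined by a sequence of switches in which every $2$-factor has at most $k+3$ cycles. The sequence can be chosen to have length at most $3\diam \Sw(G)\le 3N^{3/2}$.
\end{theorem}

Taking $k=1$, we get an answer to Problem \ref{prob:main} for all solid grid graphs.

\begin{corollary}\label{cor:alg}
A polynomial time algorithm transforms any Hamiltonian cycle of a solid grid graph into any other by switches, with at most four cycles present at any time.
\end{corollary}

By Theorem \ref{th:far}, ``four'' cannot be replaced by ``two''. We do not know if it can be replaced by ``three''.

Our proof of Theorem \ref{th:route} builds on two known ideas. One is the description of the $2$-factors by height functions, which makes them a distributive lattice; see Thurston \cite{T}, Propp \cite{P}, and Felsner \cite{F}. This connects any two $2$-factors, but it does not control the number of cycles. The other is the method of Umans and Lenhart \cite{UL}, who compare a $2$-factor with a Hamiltonian cycle to show that its cycles can be merged along \emph{alternating strips}. This leads to \emph{some} Hamiltonian cycle. To arrive at a prescribed one, we have to deal with merges that move away from the target. The new ingredient is a rule for choosing these merges that guarantees progress.

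The paper is organized as follows. Section \ref{sec:space} encodes a $2$-factor as a stack of \emph{bricks}, and puts the bricks in a linear order. In Section \ref{sec:ladders} we list all the $2$-factors of $G_n$ and prove Theorem \ref{th:far}. In Section \ref{sec:strips} we prove Theorem \ref{th:route}. Section \ref{sec:alg} discusses the algorithm and a Markov chain, and Section \ref{sec:open} lists some questions.

\section{\textsf{The configuration space}}\label{sec:space}

Fix a solid grid graph $G$ with $N$ cells that has a $2$-factor. Since $G$ is induced, every unit square with four vertices in $G$ is a cell. We write $\kappa(F)$ for the number of cycles of a $2$-factor $F$. A switch changes $\kappa$ by at most one. If the two edges that it removes lie on different cycles, then it merges them and lowers $\kappa$ by one.

\subsection{\textsf{Heights}}

The material in this subsection is standard \cite{F,P,T}; we include proofs to fix the conventions. Call a vertex $(x,y)$ even or odd according to the parity of $x+y$. Direct each edge $e$ from its even end to its odd end, and let $L(e)$ and $R(e)$ be the faces on its left and right. Let $\one_F$ be the indicator function of $F$.

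\begin{lemma}\label{lem:height}
One can assign to each $2$-factor $F$ an integer \emph{height} $z_F(c)$ for each cell $c$, so that the following hold.
\begin{enumerate}
\item[(i)] If $e$ lies between two cells, then $z_F(L(e))-z_F(R(e))=2\cdot\one_F(e)-1$.
\item[(ii)] Given $2$-factors $F$ and $H$, let $\delta=(z_H-z_F)/2$ on the cells and $\delta=0$ on the outer face. Then $\delta$ is integer valued, and $\delta(L(e))-\delta(R(e))=\one_H(e)-\one_F(e)$ for every edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $2$-factor $F_*$, and regard $2\cdot \one_{F_*}-1$ as a flow on the directed edges. It is conserved at every vertex of degree four. Consider a simple closed curve that runs through a cyclic sequence of adjacent cells. The outer face lies outside it, so every vertex inside is surrounded by cells and has degree four. Hence the net flow across the curve is zero, and there is an integer function $z_*$ on the cells satisfying (i) for $F_*$.

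For any $2$-factor $F$, the flow $\one_F-\one_{F_*}$ is conserved at every vertex. Hence there is a unique integer function $h_F$ on the faces which vanishes on the outer face and satisfies
\begin{equation}\label{eq:h}
h_F(L(e))-h_F(R(e))=\one_F(e)-\one_{F_*}(e)
\end{equation}
for all $e$. Take $z_F=z_*+2h_F$.
\end{proof}

\begin{definition}
A side $e$ of a cell $c$ is \emph{positive} for $c$ if $c=L(e)$, and \emph{negative} if $c=R(e)$. Given a $2$-factor $F$, the side $e$ is \emph{ready} for $c$ if it is positive and not in $F$, or negative and in $F$.
\end{definition}

Positive and negative sides alternate around a cell. If all four sides of $c$ are ready, we can switch at $c$; this raises $z_F(c)$ by $2$ and changes no other height. Every switch is either of this form or the reverse of one. By Lemma \ref{lem:height}(i), a side shared by two cells is ready for exactly one of them, namely the lower one.

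\begin{lemma}\label{lem:block}
Let $F,H,\delta$ be as in Lemma \ref{lem:height}. Suppose that $\delta(c)>0$ and that the side $e$ is not ready for $c$ in $F$. Then the face $c'$ across $e$ is a cell, $\delta(c')>0$, and $z_F(c')=z_F(c)-1$.
\end{lemma}

\begin{proof}
Either $c=L(e)$ and $e\in F$, or $c=R(e)$ and $e\notin F$. In both cases Lemma \ref{lem:height}(ii) gives $\delta(c')\ge\delta(c)>0$, so $c'$ is not the outer face. Its height is given by Lemma \ref{lem:height}(i).
\end{proof}

\subsection{\textsf{Bricks}}

All the heights that a given cell can take have the same parity. We record the steps between them.

\begin{definition}
A \emph{brick} is a pair $(c,j)$, where $c$ is a cell and $j$ is an integer of the opposite parity to the heights of $c$, with $\min_F z_F(c)<j<\max_F z_F(c)$. The \emph{stack} of a $2$-factor $F$ is the set $I(F)$ of bricks $(c,j)$ with $j<z_F(c)$.
\end{definition}

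A switch adds one brick to the stack or removes one. By Lemma \ref{lem:height}(ii), the stack determines the $2$-factor. We let $b$ be the total number of bricks, and put $d(F,H)=|I(F)\,\triangle\, I(H)|$.

Order the unit squares of the plane lexicographically by their centers. We will only use the following property of this order:
\begin{equation}\label{eq:straddle}
\text{of two opposite neighbors of a square $c$, one precedes $c$ and the other follows $c$.}
\end{equation}
Now order the bricks by declaring that $(c,j)\prec(c',j')$ if $j<j'$, or if $j=j'$ and $c$ precedes $c'$.

\begin{remark}\label{rem:sym}
If we exchange the roles of even and odd vertices and reverse the order of the squares, then heights are negated, stacks are complemented, and $\prec$ is reversed. Property \eqref{eq:straddle} is preserved. Thus every statement about adding bricks has a mirror statement about removing them.
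\end{remark}

\begin{proposition}\label{prop:bricks}
Let $F$ and $H$ be $2$-factors.
\begin{enumerate}
\item[(i)] If $I(H)\setminus I(F)$ is nonempty, its least brick can be added to $I(F)$ by a switch. If $I(F)\setminus I(H)$ is nonempty, its greatest brick can be removed from $I(F)$ by a switch.
\item[(ii)] The distance from $F$ to $H$ in $\Sw(G)$ is $d(F,H)$, and $\diam\Sw(G)=b\le N^{3/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $(c,j)$ be the least brick of $I(H)\setminus I(F)$, so that $j=z_F(c)+1$ and $\delta(c)>0$. If some side of $c$ were not ready, Lemma \ref{lem:block} would give a smaller brick $(c',j-1)$ in the same set. The second claim is the mirror statement.

(ii) The formula for the distance follows from (i). By \eqref{eq:h}, the functions $h_F$ are precisely the integer functions $h$ on the faces that vanish on the outer face and satisfy $h(L(e))-h(R(e))+\one_{F_*}(e)\in\{0,1\}$ for all $e$. These conditions are preserved by pointwise minima and maxima. Therefore some $2$-factor has an empty stack and some $2$-factor has a full stack, and the diameter is $b$.

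Let $\delta$ be the function that compares these two $2$-factors. If $c$ carries $t\ge1$ bricks then $\delta(c)=t$. Since $\delta$ changes by at most one across an edge, every unit square within $\ell_1$-distance $t-1$ of $c$ is a cell. Hence $t^2\le 2t^2-2t+1\le N$, and $b\le N^{3/2}$.
\end{proof}

\section{\textsf{Ladders, markers, and the proof of Theorem \ref{th:far}}}\label{sec:ladders}

The graph $G_n$ is a row of $n+1$ bands, together with $n$ devices that can each join one pair of adjacent bands. Only two of the devices can reach the first and the last band, and the only freedom is to decide which of them goes where. We begin with the device.

\subsection{\textsf{Ladders}}

A \emph{ladder} is the grid graph on $\{x,x+1\}\times\{p,p+1,\dots,q\}$, where $p<q$ are even. The \emph{rung} $t$ is its horizontal edge in row $t$. The \emph{link} $t$ is its pair of vertical edges between rows $t$ and $t+1$. A \emph{state} of the ladder is a set of edges that meets each vertex in an even row once, and each vertex in an odd row twice.

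\begin{lemma}\label{lem:ladder}
A ladder has exactly one state for each \emph{marker} $y\in\{p,\dots,q\}$. This state consists of

\noindent $\bullet$ the links $t$ with $t<y$ and $t$ even, and the links $t$ with $t\ge y$ and $t$ odd,

\noindent $\bullet$ the rungs $t\ne y$ with $t$ odd, and the rung $y$ if $y$ is even.
\end{lemma}

\begin{proof}
The two vertices of a row have the same degree and share a rung. Working upwards, we see that a state contains both edges of each link or neither. A set of links extends to a state if and only if each even row meets at most one of them and each odd row meets at least one, and the rungs are then determined. Call a link \emph{late} if it is odd and present, or even and absent. These conditions say exactly that the link after a late link is late. So the late links are those with $t\ge y$ for some $y$.
\end{proof}

The states with markers $y$ and $y'$ differ in $|y-y'|$ links. A switch inside the ladder moves the marker by one; the move between $y$ and $y+1$ takes place in the cell between those two rows. When the marker is even, the state consists of one path for each even row, joining the two vertices of that row.

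\subsection{\textsf{The graph $G_n$ and its $2$-factors}}

\begin{definition}
For $n\ge2$, let $G_n$ be the grid graph with the following vertices:

\noindent $\bullet$ $(x,y)$ for $1\le x\le4$ and $0\le y\le 4n+2$,

\noindent $\bullet$ $(0,y)$ and $(5,y)$ for $0\le y\le 4n+2$ and $y\not\equiv3 \pmod 4$,

\noindent $\bullet$ $(0,4i+3)$ and $(-1,y)$ for $4i+1\le y\le 4i+5$, for each odd $i$ with $1\le i\le n-2$,

\noindent $\bullet$ $(5,4i+3)$ and $(6,y)$ for $4i+1\le y\le 4i+5$, for each even $i$ with $1\le i\le n-2$.
\end{definition}

There are $4(4n+3)+6(n+1)+6(n-2)=28n+6$ vertices. Each row of vertices is an interval containing columns $1$ to $4$, so $G_n$ is solid. Its cells form a rectangle with smaller rectangles attached along its sides, as in Figure \ref{fig:G4}. This is a simply connected polyomino, and $G_n$ is its graph.

We single out $n$ disjoint ladders in $G_n$. The two \emph{long ladders} occupy all the rows in columns $1,2$ and in columns $3,4$. For $1\le i\le n-2$, the $i$th \emph{short ladder} occupies rows $4i+2$ to $4i+4$, in columns $-1,0$ if $i$ is odd and in columns $5,6$ if $i$ is even.

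The maximal vertical runs of vertices in columns $0$ and $5$ have three or seven vertices. Define the \emph{frame} to be the following set of edges:
\begin{enumerate}
\item[(F1)] In each even row, the horizontal edges between columns $a$ and $a+1$ for $a=0,2,4$.
\item[(F2)] The two vertical edges of each run of three.
\item[(F3)] For each run of seven in column $0$, occupying rows $4i$ to $4i+6$, the two paths
\begin{gather*}
(0,4i),\ (0,4i+1),\ (-1,4i+1),\ (-1,4i+2),\\
(0,4i+6),\ (0,4i+5),\ (-1,4i+5),\ (-1,4i+4).
\end{gather*}
For a run of seven in column $5$, the images of these paths under $x\mapsto 5-x$.
\end{enumerate}

\begin{proposition}\label{prop:list}
The $2$-factors of $G_n$ are exactly the unions of the frame with a state of each ladder.
\end{proposition}

\begin{proof}
The frame meets each vertex outside the ladders twice. It meets a vertex of a ladder once if its row is even, and not at all if its row is odd. So these unions are $2$-factors.

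Conversely, let $F$ be a $2$-factor. Each edge in (F2) and (F3) has an end of degree two in $G_n$, so it lies in $F$. Now let $a\in\{0,2,4\}$, and consider the sum of $(-1)^{x+y}\deg_F(x,y)$ over the vertices with $x\le a$. It does not depend on $F$. Edges with both ends in this range contribute zero. So the sum is the number of edges of $F$ between columns $a$ and $a+1$ in even rows, minus the number in odd rows. The $2$-factors above use all such edges in even rows and none in odd rows, so $F$ does the same. Thus $F$ contains the frame, and it has no other edge between two different ladders or at a vertex outside the ladders. Its remaining edges form a state of each ladder.
\end{proof}

In particular, a switch in $G_n$ moves one of the $n$ markers by one step.

\begin{repA}
For every $n\ge 2$ there is a solid grid graph $G_n$ with $28n+6$ vertices, which is the graph of a simply connected polyomino and has exactly two Hamiltonian cycles. Each of them has $8n-6$ edges that the other lacks. Every sequence of switches between them has length at least $8n-8$, and visits a $2$-factor with at least three cycles.
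\end{repA}

\begin{proof}
When all the markers are even, the $2$-factor has $n+1$ cycles $C_0,\dots,C_n$. The cycle $C_i$ crosses both long ladders along their paths for rows $4i$ and $4i+2$. On each side it is closed up by a run of three, or by a path of (F3) followed by a path of a short ladder.

\smallskip
\noindent\textsf{Step 1.} There are exactly two Hamiltonian cycles.
\smallskip

Consider a row $y=4i+3$ with $0\le i\le n-1$. All of its vertices lie in ladders. If no marker equals $y$, each of these ladders contains the rung $y$ and only one link at that row. Then no path of the $2$-factor goes from row $y-1$ to row $y+1$. So in a Hamiltonian cycle, the $n$ markers must be $3,7,\dots,4n-1$ in some order. Only the long ladders meet rows $3$ and $4n-1$, and the $i$th short ladder must then take $4i+3$. This leaves two possibilities.

Both are Hamiltonian cycles. To see this, start with every marker one step higher, and lower the markers one at a time. The switch that moves a marker from $4i+4$ to $4i+3$ removes a rung of $C_i$ and a rung of $C_{i+1}$. These $n$ switches therefore merge all the cycles.

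\smallskip
\noindent\textsf{Step 2.} They are far apart.
\smallskip

In each long ladder, one of the two cycles has marker $3$ and the other has marker $4n-1$. So they differ there in $4n-4$ links and two rungs, that is, in $8n-6$ edges. Their symmetric difference has $16n-12$ edges, half from each. Moving the two markers takes at least $2(4n-4)$ switches.

\smallskip
\noindent\textsf{Step 3.} Three cycles are needed.
\smallskip

Any sequence of switches between them visits a $2$-factor $F$ in which the first long ladder has marker $5$. Obtain $F$ from a $2$-factor with even markers by moving each marker at most one step, beginning with this one. The first switch joins rows $4$ and $6$ along column $1$ and along column $2$. This splits $C_1$ in two, giving $n+2$ cycles. At most $n-1$ switches remain, so $\kappa(F)\ge3$.
\end{proof}

Already $G_2$, with $62$ vertices, has two Hamiltonian cycles that are not connected by double or quadruple switches.

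\section{\textsf{Strips, retreats, and the proof of Theorem \ref{th:route}}}\label{sec:strips}

We return to an arbitrary solid grid graph $G$. Our plan is to walk towards the target $H$, and to make a repair whenever the number of cycles becomes too large. A repair may force us to give up a brick that $H$ needs. We will arrange that this brick comes later than some brick we are already missing, so that the \emph{first} missing brick never moves back.

\begin{definition}
Let $F$ and $H$ be $2$-factors.

\noindent $\bullet$ A \emph{slide} from $F$ is a nonempty sequence of switches, each of which lowers the distance to $H$, such that all the $2$-factors it visits have at most $\kappa(F)+2$ cycles, and the last one has at most $\kappa(F)$.

\noindent $\bullet$ A \emph{retreat} from $F$ is a switch that lowers $\kappa$ by one, and that either removes a brick greater than some brick of $I(H)\setminus I(F)$, or adds a brick smaller than some brick of $I(F)\setminus I(H)$.
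\end{definition}

\begin{lemma}\label{lem:repair}
If $\kappa(F)>\kappa(H)$, there is a slide or a retreat from $F$.
\end{lemma}

We first deduce the theorem from this lemma, and prove the lemma in Section \ref{sec:repair}.

\subsection{\textsf{Reaching the target}}

\begin{repB}
Let $G$ be a solid grid graph with $N$ cells. Any two $2$-factors of $G$ with at most $k$ cycles are joined by a sequence of switches in which every $2$-factor has at most $k+3$ cycles. The sequence can be chosen to have length at most $3\diam \Sw(G)\le 3N^{3/2}$.
\end{repB}

\begin{proof}
Call the two $2$-factors $F$ and $H$. For a $2$-factor $X$, let $M(X)=I(H)\setminus I(X)$ be its \emph{missing} bricks, and let $E(X)=I(X)\setminus I(H)$ be its \emph{extra} bricks. Start at $X=F$, and while $X\neq H$, perform the following round.

\smallskip
\noindent $\bullet$ If $\kappa(X)\le k$, \emph{advance}: add the least missing brick or, if there is none, remove the greatest extra brick. This is a switch by Proposition \ref{prop:bricks}(i).

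\noindent $\bullet$ If $\kappa(X)>k$, perform a slide or a retreat. One exists by Lemma \ref{lem:repair}.

\smallskip
\noindent\textsf{Step 1.} Counting cycles.
\smallskip

An advance ends with at most $k+1$ cycles. A slide or a retreat ends with no more cycles than it started with. So every round begins with at most $k+1$ cycles, and we never see more than $k+3$.

\smallskip
\noindent\textsf{Step 2.} Counting advances.
\smallskip

Set $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. Advances and slides only delete elements from $M(X)$ and $E(X)$. A retreat may insert a brick into $M(X)$, but then $M(X)$ already contains a smaller one. It may instead insert a brick into $E(X)$, but then $E(X)$ already contains a greater one. Therefore $\min M(X)$ never decreases and $\max E(X)$ never increases.

An advance that adds a brick $\beta$ makes $\min M(X)$ greater than $\beta$, so $\beta$ is never missing again. Similarly, a brick removed by an advance is never extra again. Missing bricks lie in $I(H)$ and extra bricks do not, so each brick is used in at most one advance. Hence there are at most $b$ advances.

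\smallskip
\noindent\textsf{Step 3.} Counting switches.
\smallskip

A retreat ends with $k$ cycles, so there is an advance between any two retreats. The first round is also an advance. Thus the number $u$ of retreats is at most $b$. Each retreat raises $d(X,H)$ by at most one, and every other switch lowers it by one. So the process stops, necessarily at $H$, after at most
\[
d(F,H)+2u\le 3b
\]
switches. Proposition \ref{prop:bricks}(ii) completes the proof.
\end{proof}

\subsection{\textsf{Finding a repair: proof of Lemma \ref{lem:repair}}}\label{sec:repair}

Call an edge of $G$ \emph{mixed} if its ends lie on different cycles of $F$, and call a cell \emph{mixed} if it has a mixed side. A mixed edge is not in $F$, and a mixed cell has at least two mixed sides.

\begin{proof}[Proof of Lemma \ref{lem:repair}]
If $H$ had no mixed edge, the vertex set of each cycle of $F$ would contain a cycle of $H$, contradicting $\kappa(F)>\kappa(H)$. So $H$ has a mixed edge. By Lemma \ref{lem:height}(ii), the function $\delta=(z_H-z_F)/2$ takes different values on its two sides. Hence $\delta\ne0$ on some mixed cell. By Remark \ref{rem:sym}, we may assume that $\delta>0$ there.

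Among the mixed cells with $\delta>0$, let $c$ be one of least height $j=z_F(c)$. Every mixed side of $c$ is ready for $c$, since otherwise Lemma \ref{lem:block} would give a lower such cell. A ready side that is not in $F$ is positive. Hence the mixed sides of $c$ are exactly its two positive sides. Turn the picture so that they are vertical; this does not affect \eqref{eq:straddle}. The two top corners of $c$ lie on a cycle $C$ of $F$, and the two bottom corners lie on a different cycle $C'$. We distinguish three cases; the last two are shown in Figure \ref{fig:cases}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.72,line cap=round]
\begin{scope}
\draw[black!25] (0,0) grid (1,4);
\draw[very thick] (0,0)--(1,0) (-0.7,1)--(0,1)--(0,2)--(1,2)--(1,1)--(1.7,1) (-0.7,3)--(0,3)--(0,4) (1.7,3)--(1,3)--(1,4);
\foreach \ii in {0,1,2,3}{\node at (0.5,\ii+0.5) {\small $c_{\ii}$};}
\draw[->] (2.1,2)--(3.1,2);
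\end{scope}
\begin{scope}[xshift=4.2cm]
\draw[black!25] (0,0) grid (1,4);
\draw[very thick] (0,0)--(0,1)--(-0.7,1) (1,0)--(1,1)--(1.7,1) (-0.7,3)--(0,3)--(0,2)--(1,2)--(1,3)--(1.7,3) (0,4)--(1,4);
\end{scope}
\begin{scope}[xshift=10cm,yshift=1.5cm]
\draw[black!25] (-1,0) grid (2,1);
\draw[black!25] (0,-1) grid (1,2);
\draw[very thick] (-1,1)--(0,1)--(0,2) (2,1)--(1,1)--(1,2) (-1,0)--(0,0)--(0,-1) (2,0)--(1,0)--(1,-1);
\node at (0.5,0.5) {\small $c$};
\draw[->] (2.5,0.5)--(3.5,0.5);
\end{scope}
\begin{scope}[xshift=15cm,yshift=1.5cm]
\draw[black!25] (-1,0) grid (2,1);
\draw[black!25] (0,-1) grid (1,2);
\draw[very thick] (-1,1)--(0,1)--(0,2) (1,-1)--(1,2) (-1,0)--(0,0)--(0,-1) (2,0)--(2,1);
\end{scope}
\end{tikzpicture}
\caption{A slide along a strip with $m=3$, and a retreat.}
\label{fig:cases}
\end{figure}

\smallskip
\noindent\textsf{Case 1.} Both horizontal sides of $c$ are in $F$.
\smallskip

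All four sides of $c$ are ready. The switch at $c$ adds a brick of $I(H)$ and merges $C$ with $C'$. This is a slide.

\smallskip
\noindent\textsf{Case 2.} Exactly one horizontal side of $c$ is in $F$.
\smallskip

Say it is the bottom one. We will find an alternating strip, as in \cite{UL}. Let $c_0=c,c_1,c_2,\dots$ be the unit squares in the column going up from $c$, and let $e_i$ be the top side of $c_i$. Since signs alternate, readiness in this column takes the following form:

\smallskip
\noindent $\bullet$ For even $i$, a vertical side of $c_i$ is ready if it is not in $F$, and a horizontal side if it is in $F$.

\noindent $\bullet$ For odd $i$, a vertical side of $c_i$ is ready if it is in $F$, and a horizontal side if it is not in $F$.
\smallskip

Suppose that $c_i$ is a cell of height $j-i$ with $\delta(c_i)>0$, and that its bottom and vertical sides are ready. This holds for $i=0$. We claim that if $e_i$ is not ready for $c_i$, then it holds for $i+1$ too. By Lemma \ref{lem:block}, $c_{i+1}$ is a cell of height $j-i-1$ with $\delta(c_{i+1})>0$, and so $e_i$ is ready for it. If $i$ is even, each end of $e_i$ uses neither $e_i$ nor its downward edge in $F$, so it uses its upward edge. If $i$ is odd, each end of $e_i$ uses both, so it does not use its upward edge. Either way the vertical sides of $c_{i+1}$ are ready, which proves the claim.

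As $G$ is finite, we reach a first cell $c_m$ whose four sides are ready, and $m\ge1$. A switch at $c_{i+1}$ makes $e_i$ ready for $c_i$ and leaves the other sides of $c_i$ alone. So we can switch at $c_m,c_{m-1},\dots,c_0$ in this order, and each of these switches adds a brick of $I(H)$. Let $F_{m+1}=F$, and let $F_i$ be the $2$-factor obtained after the switch at $c_i$.

It remains to count cycles. Let $i<m$ be odd. The two switches from $F_{i+2}$ to $F_i$ have the following net effect. The path formed by $e_i$ and the vertical sides of $c_i$ is replaced by the edge $e_{i-1}$, which has the same ends. The edge $e_{i+1}$ is replaced by the path formed by $e_i$ and the vertical sides of $c_{i+1}$, which has the same ends. Therefore $\kappa(F_i)=\kappa(F_{i+2})$. One of $m$ and $m+1$ is odd, so $\kappa(F_i)\le\kappa(F)+1$ for all odd $i$. It follows that $\kappa(F_i)\le\kappa(F)+2$ for all $i$.

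Finally, the cells $c_1,\dots,c_m$ are lower than $c$ and have $\delta>0$, so they are not mixed. All their vertices therefore lie on $C$, and $C'$ is still a cycle of $F_1$. The last switch merges $C'$ with the cycle through $e_0$. Hence $\kappa(F_0)=\kappa(F_1)-1\le\kappa(F)$, and we have a slide.

\smallskip
\noindent\textsf{Case 3.} Neither horizontal side of $c$ is in $F$.
\smallskip

Neither of these sides is ready for $c$. By Lemma \ref{lem:block}, the squares above and below $c$ are cells of height $j-1$ with $\delta>0$. By \eqref{eq:straddle}, one of them, say $c^-$, precedes $c$. The brick $(c^-,j)$ lies in $I(H)\setminus I(F)$.

By \eqref{eq:straddle} again, one of the squares to the left and right of $c$, say $c^+$, follows $c$. No side of $c$ is in $F$, so each corner of $c$ uses its other two lattice edges. Thus the top side of $c^+$ is an edge of $C$, and its bottom side is an edge of $C'$. In particular, the four corners of $c^+$ are vertices of $G$, so $c^+$ is a cell. Its vertical sides are mixed, and hence not in $F$. We can therefore switch at $c^+$, and this merges $C$ with $C'$.

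The side shared by $c$ and $c^+$ is ready for $c$. So it is not ready for $c^+$, and $z_F(c^+)=j+1$. Hence the switch lowers $c^+$, and it removes the brick $(c^+,j)$. Since $(c^-,j)\prec(c^+,j)$, it is a retreat.
\end{proof}

\section{\textsf{Routing and sampling}}\label{sec:alg}

The proof of Theorem \ref{th:route} is an algorithm.

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Compute $z_F$ and $z_H$ by traversing the faces of $G$, as in Lemma \ref{lem:height}, and run the procedure of Section \ref{sec:strips} with $k=1$. In each round we label the cycles of the current $2$-factor and scan the cells. This finds the least missing brick, the greatest extra brick, or the mixed cell used in Lemma \ref{lem:repair}, in linear time. There are at most $3N^{3/2}$ rounds.
\end{proof}

We also obtain a local Markov chain for the Hamiltonian cycles of any solid grid graph. Start at a Hamiltonian cycle. At each step pick a uniformly random cell, and switch there if this is possible and leaves at most four cycles. The transition matrix is symmetric, so the uniform distribution on the reachable states is stationary. By Theorem \ref{th:route}, these states include every Hamiltonian cycle, so all Hamiltonian cycles are visited with the same limiting frequency. By Theorem \ref{th:far}, this fails on $G_n$ for any chain that stays among the Hamiltonian cycles and replaces fewer than $8n-6$ edges at a time.

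\section{\textsf{Open problems and further directions}}\label{sec:open}

\begin{itemize}
\item The least number of cycles that suffices in Corollary \ref{cor:alg} is three or four. Which is it? In our route, a fourth cycle appears only in the middle of a slide, and the next switch removes it.

\item Given two Hamiltonian cycles of a solid grid graph, how hard is it to decide whether they are connected by double switches?

\item Does the Markov chain of Section \ref{sec:alg} mix in polynomial time, at least on rectangles?
\end{itemize}

\end{document}
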